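\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{A single Julia set with components of every shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a quadratic polynomial map of $\C^2$ such that the connected components of its filled Julia set are, up to similarity, exactly the plane continua with connected complement. In one variable no exact statement of this kind can hold. There we prove that all such continua are approximated, together with their boundaries, by similar copies of components of the filled Julia set of one fixed polynomial of degree four. The degree four is optimal.
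\end{abstract}

\maketitle

\section{Introduction}

W.P. Thurston asked which shapes the Julia set of a polynomial can take. Lindsey \cite{LIN} showed that every Jordan curve is a limit of polynomial Julia sets, and Lindsey and Younsi then used potential theory to treat general sets.

\begin{theorem}[Lindsey--Younsi \cite{LY}]
\label{thmLY}
If $E\subset\C$ is a nonempty compact set with connected complement, then there are polynomials $P_n$ with $d(E,\K(P_n))\to0$ and $d(\partial E,\J(P_n))\to0$.
\end{theorem}

\noindent The filled Julia set $\K(P)$ of a polynomial map, in any number of variables, is the set of points with bounded orbit. In one variable we write $\J(P)=\partial\K(P)$. The letter $d$ stands for the Hausdorff distance.

Theorem \ref{thmLY} does not produce the set $E$ itself, and its proof uses a new polynomial, of higher and higher degree, for each shape and each accuracy. The same is true of the approximation by dendrites of Bishop and Pilgrim \cite{BP}. The rate in terms of the degree is estimated in \cite{LY} and \cite{BKS}. Exact realization is known for transcendental functions, by work of Boc Thaler \cite{BT} and of Mart\'i-Pete, Rempe and Waterman \cite{MRW1,MRW2}. For instance, every plane continuum with empty interior is a Julia component of some meromorphic function \cite{MRW2}. In those results the function is built from the set, by adjusting infinitely many coefficients.

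We show that one explicit polynomial map of degree two realizes all shapes exactly and at once. By a \textit{similarity} we mean a map $z\mapsto\alpha z+\beta$ with $\alpha\neq0$.

\begin{theorem}
\label{main1}
Let $F:\C^2\to\C^2$ be given by
$$F(w,z)=\bigl(w+(2w-i)(w-9),\ z(z+w)\bigr).$$
\begin{enumerate}[\rm(i)]
\item For every nonempty compact set $E\subset\C$ with connected complement, there are a similarity $T$ and a point $w\in\C$ such that $\{w\}\times T(E)$ is a union of connected components of $\K(F)$.
\item Every connected component of $\K(F)$ has the form $\{w\}\times E$, where $E\subset\C$ is a continuum with connected complement.
\end{enumerate}
\end{theorem}

Thus a plane continuum is similar to a component of $\K(F)$ if and only if its complement is connected. The map $F$ is a polynomial skew product in the sense of \cite{JON}, and it extends holomorphically to the projective plane.

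In one variable we have to return to approximation, but a single polynomial is still enough.

\begin{theorem}
\label{main2}
There is a polynomial $P$ of degree four with the following property. For every nonempty compact set $E\subset\C$ with connected complement and every neighborhood $U$ of $E$, there are a similarity $T$ and a finite union $B$ of components of $\K(P)$ such that
$$E\subset\inte T(B)\subset T(B)\subset U.$$
If $E$ is connected, then $B$ can be taken to be a single component.
\end{theorem}

As $U$ shrinks to $E$, these inclusions force both $d(E,T(B))$ and $d(\partial E,\partial T(B))$ to tend to $0$. This is the mode of approximation in Theorem \ref{thmLY}. The polynomial is not explicit: it is $z^2(1000(z-1)^2+\lambda)$ for a generic parameter $\lambda$ in the bifurcation locus. In both theorems the filled Julia set has other components besides those which form the prescribed shape.

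Neither the dimension in Theorem \ref{main1} nor the degree in Theorem \ref{main2} can be lowered. Part (i) of the next statement is known \cite{KS,QY}.

\begin{theorem}
\label{main3}
Let $P$ be a polynomial of degree at least two in one variable.
\begin{enumerate}[\rm(i)]
\item All but countably many components of $\K(P)$ are points.
\item If $\deg P\leq3$, then some continuum with connected complement is not a Hausdorff limit of similar copies of components of $\K(P)$.
\end{enumerate}
\end{theorem}

In a fixed degree, the Fekete polynomials of \cite{LY} have to be replaced by long compositions of quadratic polynomials. The closest earlier result is that of Comerford and Staniszewski \cite{CS}. They constructed a bounded sequence of quadratic polynomials having every normalized univalent function as a limit function on one Fatou component. We obtain univalent maps by the isotopy method of Anders\'en--Lempert \cite{AL} and Forstneri\v{c}--Rosay \cite{FR}. The flows it requires are found by rescaling, as in the theory of pseudogroups \cite{NAK,LR}.

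Univalent maps are not sufficient for Theorem \ref{main1}, since curves arbitrarily close to $E$ must escape while $E$ does not. For this we use the critical point, and afterwards we follow the inductive scheme of \cite{BT,MRW2}. For Theorem \ref{main2}, the quadratic polynomials come from close returns of a critical point, through a rescaling similar to McMullen's \cite{MC2}. The difficulty is that their critical values are confined to the Julia set. We overcome it by combining Douady's observation that Julia sets can fill a Siegel disk in the limit \cite{DOU} with Koebe's square root construction of the Riemann map.

Section \ref{sec2} collects the approximation results common to both proofs. Sections \ref{sec3} and \ref{sec4} deal with the map $F$ and prove Theorem \ref{main1}. The quartic family is introduced in Section \ref{sec5}, and Theorem \ref{main2} is proved in Section \ref{sec6}. We prove Theorem \ref{main3} in Section \ref{sec7} and end with examples in Section \ref{sec8}.

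\section{Preliminaries from approximation theory}
\label{sec2}

We call a compact plane set \textit{full} if its complement is connected. A \textit{figure} is a finite union of pairwise disjoint closed Jordan domains with analytic boundaries. The words ``near $X$'' mean ``on some neighborhood of $X$''. By reflection, a Riemann map of a component of a figure is univalent near that component.

We use Hilbert's Lemniscate Theorem (see \cite[Section 5]{LY}) in the following form. If $E$ is full and $U$ is a neighborhood of $E$, then there is a figure $X\subset U$ with $E\subset\inte X$. If $E$ is connected, then $X$ can be chosen connected.

\begin{definition}
Let $\mathcal S$ be a family of holomorphic functions, each defined on an open subset of $\C$. A function $g$ is \textit{generated by $\mathcal S$ near} a compact set $X$ if, near $X$, it is a uniform limit of finite compositions of members of $\mathcal S$.
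\end{definition}

Compositions of generated functions are generated, and so are their uniform limits on a fixed neighborhood of $X$.

For a polynomial $\xi$, let $\exp(\xi)$ be the time-one map of the equation $\dot z=\xi(z)$. Its domain is the open set of points whose trajectory exists up to time one. The \textit{elementary maps} are
$$\exp(tz)=e^tz,\qquad \exp(tz^2)=\frac{z}{1-tz},\qquad \exp(tz^3)=\frac{z}{\sqrt{1-2tz^2}}\qquad(t\in\C).$$
Each is univalent, and its domain is the plane with at most two rays removed.

\begin{lemma}
\label{euler}
Let $\xi$ be a polynomial, and suppose that $A_N(z)=z+\xi(z)/N+o(1/N)$ as $N\to\infty$, uniformly on compact subsets of $\C$. Then the $N$-th iterate of $A_N$ converges to $\exp(\xi)$, locally uniformly on the domain of $\exp(\xi)$.
\end{lemma}

\begin{proof}
Let $e_j$ be the distance between the $j$-th iterate and the trajectory at time $j/N$. As long as $e_j\leq1$, we have $e_{j+1}\leq(1+C/N)e_j+o(1/N)$. Hence $e_j=o(1)$ for all $j\leq N$.
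\end{proof}

The following is a one-variable form of the results of \cite{AL,FR}.

\begin{proposition}
\label{generate}
Let $X$ be a figure with $0\in\inte X$, and let $g$ be univalent near $X$ with $g(0)=0$. Then $g$ is generated by the elementary maps near $X$.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the set of polynomials $\xi$ such that, for every $t\in\C$, the map $\exp(t\xi)$ is generated by the elementary maps near each compact subset of its domain. For $\xi,\eta\in\mathfrak g$, apply Lemma \ref{euler} to $\exp(\xi/N)\circ\exp(\eta/N)$ and to the commutator of $\exp(\xi/\sqrt N)$ and $\exp(\eta/\sqrt N)$. This shows that $\xi+\eta$ and $\xi\eta'-\eta\xi'$ belong to $\mathfrak g$. For $\xi=z^2$ and $\eta=z^k$, the latter polynomial is $(k-2)z^{k+1}$. Since $z,z^2,z^3\in\mathfrak g$, every polynomial vanishing at $0$ belongs to $\mathfrak g$.

Choose a figure $Y$ with $X\subset\inte Y$ such that $g$ is univalent near $Y$. We claim that the identity can be joined to $g$ by a piecewise smooth path $(g_t)_{0\leq t\leq1}$ of univalent maps on $\inte Y$ fixing $0$.

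Pick a point $a_j$ in each component of $\inte Y$, one of them being $0$. Such a path exists on a union of sufficiently small disks about the $a_j$. Indeed, first deform $g$ linearly to its affine part at each $a_j$. Then move the points $g(a_j)$ to the points $a_j$, keeping them distinct and keeping $0$ fixed, and move the derivatives to $1$ in $\C\setminus\{0\}$. Next, for $0<t\leq1$, let $\kappa_t$ be the self-map of $\inte Y$ which on each component is conjugate to $z\mapsto tz$ by a Riemann map centered at $a_j$. For small $\tau$, the image of $\kappa_\tau$ lies in the small disks. We can therefore join the identity to $\kappa_\tau$, then $\kappa_\tau$ to $g\circ\kappa_\tau$, and finally $g\circ\kappa_\tau$ to $g$. This proves the claim.

The maps $g_t$ form the flow of the field $\xi_t=(\partial_tg_t)\circ g_t^{-1}$, which is holomorphic on $g_t(\inte Y)$ and vanishes at $0$. Fix a figure $X'\subset\inte Y$ with $X\subset\inte X'$, and let $\epsilon>0$. By continuity and Runge's theorem, we can divide $[0,1]$ into finitely many intervals, on each of which $\xi_t$ stays within $\epsilon$ on $g_t(X')$ of a single polynomial vanishing at $0$. By Gronwall's inequality, the composition of the corresponding polynomial flows tends to $g$ uniformly near $X$ as $\epsilon\to0$.
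\end{proof}

For Theorem \ref{main2} we also need to know where critical values lie.

\begin{lemma}
\label{critval}
There is a constant $\eta>0$ with the following property. For $k\in\{2,3\}$ and $t\neq0$, the map $\exp(tz^k)$ is, on its domain, a locally uniform limit of compositions of quadratic polynomials all of whose critical values have modulus at least $\eta|t|^{-1/(k-1)}$. For $\exp(z^2)$, the critical values can be taken negative.
\end{lemma}

Here and below, the condition concerns the critical values of the whole composition.

\begin{proof}
Let $q(z)=z+z^2$ and $r(z)=z^2-z$, so that $r^2(z)=z-2z^3+z^4$. The critical orbits of $q$ and $r$ lie in the basins of the parabolic fixed point $0$. By \cite[Lemma 10.1]{MIL},
$$q^j(-1/2)\leq-\eta_0/j,\qquad|r^j(1/2)|\geq\eta_0/\sqrt j\qquad(j\geq1)$$
for some $\eta_0>0$. By Lemma \ref{euler}, the required compositions are $s^{-1}q^N(sz)$ with $s=t/N$, and $s^{-1}r^{2N}(sz)$ with $s^2=-t/(2N)$.
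\end{proof}

\section{Homoclinic returns}
\label{sec3}

Write $F(w,z)=(p(w),f_w(z))$ and $F^n(w,z)=(p^n(w),f_w^n(z))$. The fixed points of $p$ are $a:=i/2$ and $b:=9$. The origin is attracting for $f_a$ and repelling for $f_b$.

We first describe the base. The disk $W:=\D(9/2,6)$ contains the closures of $D_0:=\D(a,1)$ and $D_1:=\D(b,1)$. If $y\in W$ and $w\in\partial D_0\cup\partial D_1$, then
$$|(2w-i)(w-9)|\geq16>|w-y|.$$
By Rouch\'e's theorem, $p$ has two inverse branches $g_0:W\to D_0$ and $g_1:W\to D_1$. They contract the hyperbolic metric of $W$ uniformly, and $\Gamma:=\K(p)$ is the Cantor set which they generate. Since $p(0)=9i\notin W$, we have $0<|w|<10$ on $\Gamma$.

If $w\in\Gamma$ and $|z|>11$, then $f^n_w(z)\to\infty$. Hence
\begin{equation}
\label{fibers}
\K(F)=\bigcup_{w\in\Gamma}\{w\}\times K_w,\qquad K_w:=\{z:|f_w^n(z)|\leq11\text{ for all }n\geq0\}.
\end{equation}

Let $\Omega$ be the basin of $0$ for $f_a$, and let
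$$\phi(z):=\lim_{n\to\infty}a^{-n}f_a^n(z)=z\prod_{l\geq0}\Bigl(1+\frac{f_a^l(z)}{a}\Bigr)\qquad(z\in\Omega).$$
On the disk $\Delta:=\D(0,1/4)$, the map $f_a$ is injective and $|f_a(z)|\leq\frac34|z|$. Thus $\phi$ is univalent on $\Delta$.

There is a counterpart of $\phi^{-1}$ at the repelling point. Put
$$u_j:=g_1^j(a),\qquad\pi_j:=u_1\cdots u_j,\qquad\epsilon_j:=\frac1{u_j\pi_j}\qquad(j\geq1).$$
Since $|u_j|>8$, we have $|\epsilon_j|<8^{-j-1}$. A direct computation gives
\begin{equation}
\label{Lm}
L_m(\zeta):=f^m_{u_m}(\zeta/\pi_m)=q_1\circ\dots\circ q_m(\zeta),\qquad q_j(\zeta):=\zeta+\epsilon_j\zeta^2.
\end{equation}

\begin{lemma}
\label{lemL}
The polynomials $L_m$ converge locally uniformly to an entire function $L$. This function has infinitely many univalent right inverses on $\D(0,16)$. Their images are pairwise disjoint, and one of them fixes $0$.
\end{lemma}

\begin{proof}
Let $R>0$. Since $\sum|\epsilon_j|<\infty$, for large $j$ the maps $q_j\circ\dots\circ q_m$ send $\D(0,R)$ into $\D(0,R+1)$ and converge there as $m\to\infty$. This gives the first statement.

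The critical value $-u_j^2/4$ of $f_{u_j}$ has modulus greater than $16$. So $f_{u_j}$ has two inverse branches from $\D(0,16)$ into itself, one of which fixes $0$. Fix $k$, and choose a branch $\iota_j$ for each $j$, with $\iota_j(0)=0$ for $j>k$. Then $\pi_m\,\iota_m\circ\dots\circ\iota_1$ is a right inverse of $L_m$. The maps $(\pi_m/\pi_k)\,\iota_m\circ\dots\circ\iota_{k+1}$ are normalized univalent functions, so they have a univalent limit along a subsequence. We obtain $2^k$ distinct univalent right inverses of $L$, one of which fixes $0$. Finally, two right inverses with a common value agree on an open set and hence coincide.
\end{proof}

\begin{definition}
A function $g$ is a \textit{return near} a compact set $X$ if there are $w_k\in\Gamma$ and $n_k\geq1$ such that
$$w_k\to a,\qquad p^{n_k}(w_k)=a,\qquad f^{n_k}_{w_k}\to g\ \text{ uniformly near }X.$$
\end{definition}

For example, $f_a$ is a return. Uniform limits of returns on a fixed neighborhood of $X$ are returns.

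\begin{lemma}
\label{concat}
Suppose that $p^n(w)=a$, where $n\geq0$, and that $g$ is a return near $f^n_w(X)$. Then there are $w_k\in\Gamma$ and $n_k>n$ such that $w_k\to w$, $p^{n_k}(w_k)=a$ and $f^{n_k}_{w_k}\to g\circ f^n_w$ uniformly near $X$. In particular, compositions of returns are returns.
\end{lemma}

\begin{proof}
Let $(w_k',n_k')$ be a sequence defining $g$. Let $w_k$ be the image of $w'_k$ under the branch of $p^{-n}$ on $W$ which sends $a$ to $w$. Then $w_k\to w$ and $f_{w_k}^{n+n_k'}=f_{w_k'}^{n_k'}\circ f^n_{w_k}$. The last statement follows by a diagonal argument.
\end{proof}

\begin{lemma}
\label{basic}
For every $s\in\C\setminus\{0\}$, the function $L(s\phi(z))$ is a return near each compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Fix $k\geq1$. For $n,m\geq1$, consider the point
$$w:=g_0^n\circ(g_0\circ g_1)^k\circ g_1^m(a).$$
Put $N:=n+2k$, $w_l:=p^l(w)$ and $z_l:=f^l_w(z)$, where $z$ lies in a compact subset of $\Omega$. Then $w_N=u_m$ and $w_{N+m}=a$. Also $|w_l-a|\leq C\theta^{n-l}$ for $l\leq n$, with absolute constants $C$ and $\theta<1$. We have
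\begin{equation}
\label{prod}
z_N=w_0\cdots w_{N-1}\;z\prod_{l<N}\Bigl(1+\frac{z_l}{w_l}\Bigr).
\end{equation}

For fixed $l$, we have $w_l\to a$ and $z_l\to f_a^l(z)$ as $n\to\infty$, uniformly in $m$ and $z$. So for large $n$, we have $|z_l|<1/10$ after a bounded number of steps. Moreover $|w_l|<3/5$ for $l<N$, except for a bounded number of final indices. It follows that $|z_l|\leq C'(7/10)^l$ for $l\leq N$, with $C'$ independent of $n$ and $m$. By dominated convergence in (\ref{prod}) and by (\ref{Lm}),
\begin{equation}
\label{ret}
f_w^{N+m}(z)=L_m\bigl(M\,(\phi(z)+o(1))\bigr)\quad(n\to\infty),\qquad M:=w_0\cdots w_{N+m-1}.
\end{equation}

It remains to find the possible limits of $M$. Let $t_j:=(g_0\circ g_1)^j(b)$. As $n,m\to\infty$,
$$\frac{M}{a^nb^m}\to C_k:=\prod_{j\geq1}\frac{g_0^j(t_k)}{a}\ \prod_{j=1}^kt_j\,p(t_j)\ \prod_{j\geq1}\frac{u_j}{b}\neq0.$$
If $4$ divides $n$, then $a^nb^m=2^{-n}9^m$. These numbers accumulate at every positive number as $n,m\to\infty$, because $\log9/\log2$ is irrational. By (\ref{ret}), the lemma holds whenever $s/C_k>0$.

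The points $t_j$ converge geometrically to a point $t$ of period two. The cycle of period two of $p$ consists of the roots of
$$4w^2-(32+2i)w-16+17i,$$
so that $\mu:=t\,p(t)=(-16+17i)/4$. It follows that $C_k/\mu^k$ has a nonzero limit. The number $\mu/\overline\mu$ lies in $\mathbb Q(i)$ and is different from $\pm1$ and $\pm i$, so it is not a root of unity. Hence the numbers $C_k/|C_k|$ are dense in the unit circle. The lemma therefore holds for a dense set of $s$, and so for all $s$.
\end{proof}

\begin{proposition}
\label{returns}
Let $X\subset\Delta$ be a figure with $0\in\inte X$. Suppose that $g$ is univalent near each component of $X$, that $g(0)=0$, and that $|g|<16$ on $X$. Then $g$ is a return near $X$.
\end{proposition}

The images of different components are allowed to overlap.

\begin{proof}
Define $h:=\phi\circ L$ on $L^{-1}(\Omega)$, and write $h(\zeta)=\zeta+\alpha_2\zeta^2+\alpha_3\zeta^3+\cdots$. For germs tangent to the identity, the quantities $\alpha_2$ and $\alpha_3-\alpha_2^2$ are additive under composition. The function $\phi$ is the limit of the compositions of the maps $z+a^{j-1}z^2$, $j\geq0$. Together with (\ref{Lm}), this gives
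$$\alpha_2=\frac1{a(1-a)}+\sum_j\epsilon_j,\qquad\alpha_3-\alpha_2^2=\frac{16}5-\sum_j\epsilon_j^2.$$
Both numbers are nonzero, since $\sum|\epsilon_j|<1/56$. For $h_s(\zeta):=h(s\zeta)/s$ and $s\to0$, we have
$$h_s(\zeta)=\zeta+\alpha_2s\zeta^2+O(s^2),\qquad h_s\circ h_{-s}(\zeta)=\zeta+2(\alpha_3-\alpha_2^2)s^2\zeta^3+O(s^3).$$
By Lemma \ref{euler}, all elementary maps are generated by the family $\mathcal S$ consisting of $h$ and the invertible linear maps.

Let $X_0\ni0,X_1,\dots,X_m$ be the components of $X$. Take distinct right inverses $\ell_0,\dots,\ell_m$ as in Lemma \ref{lemL}, with $\ell_0(0)=0$, and set $\psi:=\ell_j\circ g\circ\phi^{-1}$ near $\phi(X_j)$. Then $\psi$ fixes $0$ and is univalent near the figure $\phi(X)$. By Proposition \ref{generate}, it is generated by $\mathcal S$ near $\phi(X)$.

If $\psi'$ is a finite composition of members of $\mathcal S$, then $L\circ\psi'\circ\phi$ is a composition of functions of the form $L(s\phi(z))$. By Lemmas \ref{concat} and \ref{basic}, it is a return near each compact set on which it is defined. Passing to the limit, we find that $g=L\circ\psi\circ\phi$ is a return near $X$.
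\end{proof}

\section{Exact realization of compact sets}
\label{sec4}

The next lemma sends the boundary of a figure beyond the escape radius while keeping a given compact subset of its interior embedded near the origin.

\begin{lemma}
\label{separate}
Let $X\subset\Delta$ be a figure, and let $E\subset\inte X$ be compact with $0\in E$. Then there is a return $g$ near $X$ such that
\begin{enumerate}[\rm(i)]
\item $g$ is univalent near $E$ and $g(E)\subset\Delta$;
\item $|g|=12$ on $\partial X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ map each component of $X$ conformally onto $\overline\D$, with $\gamma(0)=0$. On the components not containing $0$, compose $\gamma$ with automorphisms of $\D$ which push the images of the corresponding parts of $E$ close to distinct points of the unit circle. In this way we make $\gamma$ injective on $E$, and hence univalent near $E$. Choose $\rho\in(1/16,1/4)$ so close to $1/16$ that $\rho\gamma(E)\subset\D(0,1/16)$.

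The critical value of $f_a$ is $1/16$. Hence $V:=f_a^{-1}(\D(0,\rho))$ is a Jordan domain with analytic boundary, and $0\in V\subset\D$. Let $\sigma:\D(0,\rho)\to V$ be conformal with $\sigma(0)=0$. Then $G:=f_a\circ\sigma$ is a proper self-map of $\D(0,\rho)$ of degree two which fixes $0$.

By Schwarz's lemma, $G$ maps $\D(0,1/16)$ into itself, $G^n\to0$ uniformly on this disk, and the critical point of $G$ lies outside it. If two distinct points have the same image under $G$, then their hyperbolic midpoint in $\D(0,\rho)$ is the critical point. Therefore $G$ and its iterates are univalent on $\D(0,1/16)$.

For large $n$, the function
$$g:=\frac{12}{\rho}\,G^n\circ(\rho\gamma)$$
thus satisfies (i) and (ii). By Proposition \ref{returns}, the map $\rho\gamma$ is a return near $X$, and the maps $\sigma$ and $z\mapsto12z/\rho$ are returns near $\overline\D(0,\rho)$. Since $f_a$ is a return as well, so is $g$.
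\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
To prove (i), we apply a similarity and assume that $0\in E\subset\Delta$.

We construct points $w_k\in\Gamma$ and increasing integers $n_k$ with $p^{n_k}(w_k)=a$ such that $\Phi_k:=f^{n_k}_{w_k}$ is univalent near $E$ and $\Phi_k(E)\subset\Delta$. We also construct nested closed disks $Q_k$ centered at $w_k$. Start with $w_1=a$, $n_1=0$ and $Q_1=\overline{D_0}$.

Suppose that $w_k$, $n_k$ and $Q_k$ have been chosen. Take a figure $X_k$ in the $(1/k)$-neighborhood of $E$ such that $E\subset\inte X_k$, the map $\Phi_k$ is univalent near $X_k$, and $\Phi_k(X_k)\subset\Delta$. Since $\Phi_k(0)=0$, Lemma \ref{separate} applies to $\Phi_k(X_k)$ and $\Phi_k(E)$ and gives a return $g$. By Lemma \ref{concat}, we can choose $w_{k+1}\in\inte Q_k$ and $n_{k+1}>n_k$ so that $\Phi_{k+1}$ is as close as we like to $g\circ\Phi_k$ near $X_k$. We may therefore assume that $\Phi_{k+1}$ is univalent near $E$ and that
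\begin{equation}
\label{open}
|f_w^{n_{k+1}}|<1/4\ \text{ on }E,\qquad|f_w^{n_{k+1}}|>11\ \text{ on }\partial X_k
\end{equation}
for $w=w_{k+1}$. These conditions are open in $w$. Choose $Q_{k+1}\subset Q_k$ of radius less than $1/k$ so that they hold for all $w\in Q_{k+1}$. This completes the induction.

The point $w:=\lim w_k$ belongs to $\Gamma$ and satisfies (\ref{open}) for every $k$. Hence $E\subset K_w$, and $K_w$ does not meet any $\partial X_k$. A component of $K_w$ which meets $E$ is thus contained in every $X_k$, and so in $E$. Since $\Gamma$ is totally disconnected, (\ref{fibers}) shows that the components of $\K(F)$ are the components of its fibers. This proves (i).

To prove (ii), let $E$ be a component of $K_w$. A bounded component $O$ of $\C\setminus E$ would lie in $K_w$, by the maximum principle. This is impossible, since $E\cup O$ is connected.
\end{proof}

\section{A family of quartic polynomials}
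\label{sec5}

We now turn to one variable. Only Section \ref{sec2} is used from here on. Let
$$P_\lambda(z):=z^2r_\lambda(z),\qquad r_\lambda(z):=1000(z-1)^2+\lambda\qquad(|\lambda|<3),$$
and write $\K_\lambda:=\K(P_\lambda)$ and $\J_\lambda:=\J(P_\lambda)$. Outside the disks $U_0:=\D(0,1/10)$ and $U_1:=\D(1,1/10)$, we have
$$|P_\lambda(z)|\geq700\,|z|^2|z-1|^2>5,$$
so all such points escape. Since $P'_\lambda(z)=2z(1000(z-1)(2z-1)+\lambda)$, Rouch\'e's theorem shows that there are three simple critical points. They are the fixed point $0$, an escaping point in $\D(1/2,1/100)$, and a point $c_\lambda\in\D(1,1/100)$.

The restriction of $P_\lambda$ to $U_0\cap P_\lambda^{-1}(\D(0,2))$ is a quadratic-like map with a fixed critical point. Let $A_\lambda$ be its filled Julia set. By \cite{DH}, this is a closed Jordan domain whose interior is the immediate basin of $0$. It has the following properties.
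\begin{enumerate}[\rm({A}1)]
\item $A_\lambda$ has arbitrarily small Jordan neighborhoods whose boundaries escape, namely the pullbacks of $\D(0,2)$. In particular, it is a component of $\K_\lambda$.
\item Every point of $\partial A_\lambda$ is a limit of points of $\J_\lambda\setminus A_\lambda$. Indeed, the latter set is nonempty, since $\K_\lambda$ is disconnected, and it is backward invariant.
\item If $C$ is compact and $O$ is open, then the conditions $C\subset\inte A_\lambda$ and $A_\lambda\subset O$ are open in $\lambda$.
\end{enumerate}

Let $H:=\{z:|z|<2,\ \operatorname{Re}z>0\}$. On $U_0$ we have $|\arg r_\lambda|<\pi/4$. Hence the unique solution $\beta_\lambda\in U_0$ of $zr_\lambda(z)=1$ is a fixed point of $P_\lambda$ lying in $H$. For the same reason, the inverse branch $\kappa_\lambda:H\to U_0$ which fixes $\beta_\lambda$ avoids the imaginary axis, and so maps $H$ onto a proper subset of $H$. It follows that $\kappa^n_\lambda\to\beta_\lambda$ on $H$ and that $\nu_\lambda:=P_\lambda'(\beta_\lambda)$ satisfies $|\nu_\lambda|>1$. Define
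$$L_\lambda(z):=\lim_{n\to\infty}P_\lambda^n(\beta_\lambda+\nu_\lambda^{-n}z),\qquad\chi_\lambda:=\lim_{n\to\infty}\nu_\lambda^n(\kappa_\lambda^n-\beta_\lambda).$$
The Poincar\'e function $L_\lambda$ is entire and $\chi_\lambda$ is univalent on $H$. Both depend holomorphically on $\lambda$, and
\begin{equation}
\label{poincare}
L_\lambda(\nu_\lambda z)=P_\lambda(L_\lambda(z)),\qquad L_\lambda\circ\chi_\lambda=\operatorname{id}.
\end{equation}
We denote by $\mathcal L_\lambda$ the set of functions $L_\lambda\circ S$, where $S$ is a similarity.

The \textit{bifurcation locus} $\B$ is the set of parameters near which the functions $\lambda\mapsto P^n_\lambda(c_\lambda)$ do not form a normal family. It is relatively closed in $\D(0,3)$. It is nonempty, since $P_0(c_0)=0$ while $c_{5/2}$ escapes. These two parameters also show that no cycle is persistently indifferent and that $c_\lambda$ is not persistently preperiodic. The following facts are then standard; see \cite[Chapter 4]{MC1}, \cite[Section 2]{MC2} and \cite{DOU}. We write $\liminf\Sigma_k$ for the closed set of all limits of sequences $x_k\in\Sigma_k$.
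\begin{enumerate}[\rm({B}1)]
\item If $c_\lambda$ lands on a repelling cycle, or if $P_\lambda$ has an indifferent cycle, then $\lambda\in\B$.
\item The parameters for which $c_\lambda$ lands on $\beta_\lambda$ are dense in $\B$, by Montel's theorem.
\item The parameters with an indifferent cycle are dense in $\B$. Since multipliers are nonconstant, so are the parameters with a Siegel disk.
\item If $\lambda_k\to\lambda$, then $\J_\lambda\subset\liminf\J_{\lambda_k}$.
\end{enumerate}

The next lemma is Douady's \cite{DOU}. We recall the argument because we need the parameters to stay in $\B$.

\begin{lemma}
\label{siegel}
If $P_{\lambda_0}$ has a Siegel disk $D$, then there are $\lambda_k\in\B$ with $\lambda_k\to\lambda_0$ and $D\subset\liminf\J_{\lambda_k}$.
\end{lemma}

\begin{proof}
Choose $\lambda_k\to\lambda_0$ for which the continuation of the Siegel cycle is parabolic, so that $\lambda_k\in\B$. We may assume that $\J_{\lambda_k}$ converges to a compact set $J^*$, which is then forward invariant under $P_{\lambda_0}$. Some component $W_k$ of the immediate parabolic basin contains a critical point. Its boundary is a connected subset of $\J_{\lambda_k}$ containing a point of the cycle. Along a subsequence, these points converge to the center of a disk $D'$ in the cycle of $D$.

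Let $D''$ be a relatively compact subdisk of $D'$ bounded by an invariant circle. For large $k$, it contains no critical point of $P_{\lambda_k}$, so $\partial W_k$ must meet $\partial D''$. Thus $J^*$ meets every invariant circle of $D'$. By invariance, it contains $D'$, and hence also $D$.
\end{proof}

The following lemma is our source of quadratic polynomials.

\begin{lemma}
\label{fold}
Let $\lambda\in\B$ and $\Psi\in\mathcal L_\lambda$, and suppose that $\Psi(v)\in\J_\lambda$. Then there are $\lambda_j\in\B$ and $\Psi_j\in\mathcal L_{\lambda_j}$ such that $\lambda_j\to\lambda$ and $\Psi_j(z)\to\Psi(v+z^2)$ locally uniformly on $\C$.
\end{lemma}

\begin{proof}
We may assume that $\Psi=L_\lambda$. The set of pairs $(\lambda,v)$ for which the conclusion holds is closed, so we are free to perturb them. Moving $v$ slightly, we assume that $L_\lambda(v)$ is a repelling periodic point and that $L'_\lambda(v)\neq0$. There is then a holomorphic function $v(\mu)$ near $\lambda$, with $v(\lambda)=v$, such that $L_\mu(v(\mu))$ is a repelling periodic point of $P_\mu$. By (B2), we can move $(\lambda,v)$ along the graph of this function so that in addition $P_\lambda^m(c_\lambda)=\beta_\lambda$ for some $m$.

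For $(\mu,z)$ near $(\lambda,0)$, write
$$G_\mu(z):=\chi_\mu\circ P_\mu^m\circ L_\mu(\chi_\mu(c_\mu)+z)=\tau(\mu)+\sigma(\mu)z^2+O(z^3).$$
Here $\tau(\lambda)=0$, and $\tau\not\equiv0$ because $c_\mu$ is not persistently preperiodic. The point $c_\lambda$ is not periodic and the other two critical points lie in the Fatou set. So the orbit of $P_\lambda(c_\lambda)$ contains no critical point, and $\sigma(\lambda)\neq0$.

By Hurwitz's theorem, the equations $\tau(\mu)=\nu_\mu^{-j}v(\mu)$ have solutions $\mu=\lambda_j$ tending to $\lambda$. For such $\mu$ we have $P_\mu^{m+j}(c_\mu)=L_\mu(v(\mu))$, so that $\lambda_j\in\B$ by (B1). Choose $\delta_j$ with $\delta_j^2=\nu_\mu^{-j}/\sigma(\mu)$. By (\ref{poincare}),
$$\Psi_j(z):=L_\mu\bigl(\nu_\mu^{m+j}(\chi_\mu(c_\mu)+\delta_jz)\bigr)=L_\mu\bigl(\nu_\mu^jG_\mu(\delta_jz)\bigr)=L_\mu\bigl(v(\mu)+z^2+O(\delta_j)\bigr),$$
uniformly on compact sets. This tends to $L_\lambda(v+z^2)$.
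\end{proof}

\section{Approximation by components}
\label{sec6}

Until the proof of Theorem \ref{main2}, we fix a parameter $\lambda_0$ for which $P_{\lambda_0}$ has a Siegel disk $D$.

\begin{definition}
Let $\Phi$ be holomorphic on an open set $O\subset\C$, and let $\Sigma\subset\C$ be closed. The pair $(\Phi,\Sigma)$ is \textit{attainable} if there are $\lambda_k\in\B$ and $\Psi_k\in\mathcal L_{\lambda_k}$ such that
$$\lambda_k\to\lambda_0,\qquad\Psi_k\to\Phi\ \text{ locally uniformly on }O,\qquad\Sigma\subset\liminf\Psi_k^{-1}(\J_{\lambda_k}).$$
\end{definition}

The set $\Sigma$ need not lie in $O$. It records where we are allowed to place critical values.

\begin{lemma}
\label{rules}
Attainable pairs obey the following rules.
\begin{enumerate}[\rm(i)]
\item If the pairs $(\Phi_j,\Sigma_j)$ are attainable, if $\Phi_j\to\Phi$ locally uniformly on the domain of $\Phi$, and if $\Sigma\subset\liminf\Sigma_j$, then $(\Phi,\Sigma)$ is attainable.
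\item If $(\Phi,\Sigma)$ is attainable, if $\Phi$ is nonconstant near $v$, and if $\Phi(v)\in\J_{\lambda_0}$, then $(\Phi,\Sigma\cup\{v\})$ is attainable.
\item Let $(\Phi,\Sigma)$ be attainable. Let $G$ be a similarity, or a nonconstant locally uniform limit on some domain of compositions of quadratic polynomials with all critical values in $\Sigma$. Then $\bigl(\Phi\circ G,\overline{G^{-1}(\Sigma)}\bigr)$ is attainable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from a diagonal argument, and (ii) from (B4) and Hurwitz's theorem. Part (iii) is clear for similarities.

Suppose next that $G(z)=v+z^2$ with $v\in\Sigma$. Take $\Psi_k$ as in the definition, and $v_k\to v$ with $\Psi_k(v_k)\in\J_{\lambda_k}$. The functions $\widetilde\Psi_k(z):=\Psi_k(v_k+z^2)$ converge to $\Phi\circ G$, and
$$G^{-1}(\Sigma)\subset\liminf_k\widetilde\Psi_k^{-1}(\J_{\lambda_k}).$$
By Lemma \ref{fold}, each $\widetilde\Psi_k$ is a limit of functions $\Psi_{k,j}\in\mathcal L_{\lambda_{k,j}}$ with $\lambda_{k,j}\in\B$ and $\lambda_{k,j}\to\lambda_k$. By (B4) and Hurwitz's theorem,
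$$\widetilde\Psi_k^{-1}(\J_{\lambda_k})\subset\liminf_j\Psi_{k,j}^{-1}(\J_{\lambda_{k,j}}).$$
A diagonal sequence shows that $(\Phi\circ G,G^{-1}(\Sigma))$ is attainable.

Now let $G=q_1\circ\dots\circ q_n$, where the $q_j$ are quadratic. The map $q_1\circ\dots\circ q_{j-1}$ sends the critical value of $q_j$ to a critical value of $G$, which lies in $\Sigma$. So we can apply the previous cases to $q_1,\dots,q_n$ in turn. The case of a limit follows from (i) and Hurwitz's theorem.
\end{proof}

\begin{definition}
Let $X$ be a figure. A holomorphic function $\Phi$ on $\inte X$ is \textit{admissible on} $X$ if $(\Phi,\C\setminus\inte X)$ is attainable.
\end{definition}

\begin{lemma}
\label{conformal}
If $\Phi$ is admissible on $X$ and $g$ is univalent near $X$, then $\Phi\circ g^{-1}$ is admissible on $g(X)$.
\end{lemma}

\begin{proof}
This holds for similarities, so we may assume that $0\in\inte X$ and $g(0)=0$.

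Suppose first that $g=\exp(tz^k)$ with $k\in\{2,3\}$. The figures $\exp(\theta tz^k)(X)$, $0\leq\theta\leq1$, all lie in some disk $\D(0,R)$. Dividing the flow into short steps, we may assume that $\eta|t|^{-1/(k-1)}>R$. By Lemma \ref{critval}, we can then apply Lemma \ref{rules}(iii) to $G=\exp(-tz^k)$. This map is injective, its domain is dense in $\C$, and it inverts $g$. Hence the closure of $G^{-1}(\C\setminus\inte X)$ is $\C\setminus\inte g(X)$, as required.

In general, Proposition \ref{generate} gives compositions $g_j$ of elementary maps which converge to $g$ near $X$. Each $\Phi\circ g_j^{-1}$ is admissible on $g_j(X)$. These functions converge to $\Phi\circ g^{-1}$ on $\inte g(X)$, and any point outside $g(X)$ is outside $g_j(X)$ for large $j$. The result follows from Lemma \ref{rules}(i).
\end{proof}

We call a compact set $B$ in the domain of $\Phi$ a \textit{copy for} $\Phi$ if $\Phi$ is univalent near $B$ and $\Phi(B)=A_{\lambda_0}$. A copy is a closed Jordan domain.

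\begin{lemma}
\label{start}
There is an admissible function on a closed disk which has a copy.
\end{lemma}

\begin{proof}
We omit the subscript $\lambda_0$. First, $P(c)\notin A$. Otherwise $\partial D$, which lies in the closure of the postcritical set \cite[Theorem 11.17]{MIL}, would be contained in $A$. Then $D$ would lie in the basin of $0$, which is absurd. Thus $P$ has a univalent inverse branch $\omega$ near $A$ with values in $U_1\subset H$. By (\ref{poincare}), the set $B:=\nu\,\chi(\omega(A))$ is a copy for $L$.

Let $\Sigma$ be a closed disk in $L^{-1}(D)$. It is disjoint from $B$, and $(L,\Sigma)$ is attainable by Lemma \ref{siegel} and Hurwitz's theorem. After a similarity, we have an attainable pair with $\Sigma=\overline\D$ and a copy outside $\overline\D$.

Apply Lemma \ref{rules}(iii) to $e^z=\lim(1+z/2^j)^{2^j}$. This is allowed, since the only critical value of these polynomials is $0$. The set $\Sigma$ becomes the closed left half-plane, and a branch of the logarithm gives a copy in the right half-plane. By Lemma \ref{critval}, we can apply the same rule to $z/(1-z)$ on $\C\setminus[1,\infty)$. Now $\Sigma$ becomes the complement of $\D(1/2,1/2)$, and there is a copy in this disk.
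\end{proof}

Koebe's construction now makes the copy fill almost the whole disk.

\begin{lemma}
\label{koebe}
For every $r\in(0,1)$, there is an admissible function on $\overline\D$ which has a copy containing $\D(0,r)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{conformal} and \ref{start}, there is an admissible function $\Phi$ on $\overline\D$ with a copy $B$ such that $0\in\inte B$. Suppose that $\D(0,r)\not\subset B$. Then $\partial B$ meets $\D(0,r)$. By (A2), there is a point $v\in\D(0,r)\setminus B$ near which $\Phi$ is univalent and for which $\Phi(v)\in\J_{\lambda_0}$. By Lemma \ref{rules}(ii) and (iii), the function $\Phi(v+z^2)$ is admissible on the connected figure $\{z:|v+z^2|\leq1\}$.

Map this figure conformally onto $\overline\D$, sending a square root of $-v$ to $0$. By Lemma \ref{conformal}, the function $\Phi\circ\Theta$ is admissible on $\overline\D$, where $\Theta$ is a Blaschke product of degree two with $\Theta(0)=0$ and critical value $v$. Since $v\notin B$, the branch of $\Theta^{-1}$ fixing $0$ is univalent near $B$ and maps it onto a copy $B'$ for $\Phi\circ\Theta$. Moreover,
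$$|\Theta'(0)|=\frac{2\sqrt{|v|}}{1+|v|}\leq\frac{2\sqrt r}{1+r}<1.$$
Passing from $B$ to $B'$ thus multiplies the conformal radius at $0$ by at least $(1+r)/(2\sqrt r)$. As this radius cannot exceed $1$, the process stops after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $X$ be a figure with components $X_1,\dots,X_m$, and let $C\subset\inte X$ be compact. We say that a holomorphic function $\Psi$ on $\inte X$ \textit{realizes} $(C,X)$ \textit{at} $\lambda$ if there are compact sets $B_j\subset\inte X_j$ such that
$$C\cap X_j\subset\inte B_j,\qquad\Psi\text{ is univalent near }B_j,\qquad\Psi(B_j)=A_\lambda\qquad(1\leq j\leq m).$$
By (A3) and Hurwitz's theorem, this property survives small perturbations of $\Psi$ and $\lambda$. Hence the set $\mathcal U(C,X)$ of all $\lambda\in\B$ such that some $\Psi\in\mathcal L_\lambda$ realizes $(C,X)$ at $\lambda$ is open in $\B$.

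We claim that it is also dense. Adding distant disks to $X$, we may assume that $m\geq2$ is a power of $2$. Let $\gamma_j:\overline\D\to X_j$ be Riemann maps, and choose $r<1$ with $C\cap X_j\subset\gamma_j(\D(0,r))$ for all $j$. Let $\lambda_0$ be any parameter with a Siegel disk, and let $\Phi$ be given by Lemma \ref{koebe}.

The polynomial $Q(z):=2+z^m$ is a composition of quadratic polynomials, and its only critical value lies outside $\overline\D$. By Lemma \ref{rules}(iii), the function $\Phi\circ Q$ is admissible on $Q^{-1}(\overline\D)$. This figure has $m$ components, and we map the $j$-th one onto $X_j$ by $\gamma_j\circ Q$. By Lemma \ref{conformal}, the function equal to $\Phi\circ\gamma_j^{-1}$ on $\inte X_j$ is admissible on $X$. It realizes $(C,X)$ at $\lambda_0$, so the functions $\Psi_k$ which converge to it realize $(C,X)$ at $\lambda_k$ for large $k$. Thus $\lambda_0$ lies in the closure of $\mathcal U(C,X)$, and the claim follows from (B3).

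Now consider the countably many pairs $(C,O)$, where $C$ is a finite union of closed rational disks and $O$ is a finite union of open rational disks. Whenever there is a figure $X\subset O$ with $C\subset\inte X$, select one with the least number of components. By Baire's theorem, a generic $\lambda\in\B$ belongs to $\mathcal U(C,X)$ for all the selected pairs. Fix such a $\lambda$, put $P:=P_\lambda$, and omit the subscript $\lambda$ from now on.

Let $E$ and $U$ be as in the statement. By Hilbert's Lemniscate Theorem, some selected pair $(C,X)$ satisfies $E\subset C$ and $X\subset U$, with $X$ connected if $E$ is. Let $\Psi=L\circ S$ realize this pair, with sets $B_j$. Put $\Psi_n(z):=L(\nu^{-n}S(z))$, and let $T_n$ be the inverse of the similarity $z\mapsto\beta+\nu^{-n}S(z)$. Then $P^n\circ\Psi_n=\Psi$, and $T_n\circ\Psi_n$ tends to the identity locally uniformly on $\C$.

For large $n$, the map $\Psi_n$ is therefore univalent near $X$. Consequently $P^n$ is univalent near $\Psi_n(B_j)$ and maps it onto $A$. By (A1), each $\Psi_n(B_j)$ is a component of $\K(P)$. For $n$ large enough, the union $B$ of these components satisfies $C\subset\inte T_n(B)$ and $T_n(B)\subset X$, which completes the proof.
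\end{proof}

\section{Sharpness of the dimension and the degree}
\label{sec7}

We rely on the following theorem. It is due to Branner and Hubbard \cite{BH} in degree three, and to Kozlovski and van Strien \cite{KS} and Qiu and Yin \cite{QY} in general.

\begin{theorem}
\label{thmBH}
Let $P$ be a polynomial of degree at least two. Every component of $\K(P)$ which is not a point is mapped by some iterate onto a periodic component containing a critical point.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main3}]
Part (i) is immediate from Theorem \ref{thmBH}.

For (ii), we show that the continua which are limits of similar copies of components have only finitely many homeomorphism types. This suffices, since the stars with $3,4,5,\dots$ arms are pairwise non-homeomorphic. The claim is clear if $\K(P)$ is connected or totally disconnected.

In the remaining case, $P$ is cubic and one critical point escapes. By Theorem \ref{thmBH}, the other lies in a cycle of components. Let $Z$ be the union of this cycle, and let $C_1,\dots,C_k$ be the components of $P^{-1}(Z)\setminus Z$. The postcritical set is contained in the union of $Z$ and an orbit tending to infinity. Since $C_j$ is full, it has a Jordan neighborhood $N_j$ which misses the postcritical set.

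By Theorem \ref{thmBH}, every component outside $Z$ which is not a point is the image of some $C_j$ under a univalent branch of some $P^{-n}$ on $N_j$. Modulo similarities, the univalent maps on $N_j$ form a compact family, by Koebe's theorem. Hence every limit continuum is a point, or is homeomorphic to one of the $C_j$ or to a component of $Z$.
\end{proof}

\section{Examples}
\label{sec8}

The proof of Theorem \ref{main1} shows that no similarity is needed when $0\in E\subset\D(0,1/4)$.

\begin{example}
{\em Smooth and wild continua.} Among the components of $\K(F)$ are a round disk, every closed polygon up to similarity, an arc of positive area, and a pseudo-arc.
\end{example}

\begin{example}
{\em Shapes from dynamics.} The Mandelbrot set $\mathcal M$ is a full continuum with $0\in\mathcal M\subset\overline\D(0,2)$. Hence $\{w\}\times\frac19\mathcal M$ is a component of $\K(F)$ for some $w$. Likewise, every connected filled Julia set of a polynomial in one variable, of any degree, is similar to a component of $\K(F)$.
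\end{example}

\begin{example}
{\em Non-autonomous Fatou components.} For $w\in\Gamma$, the set $K_w$ is the filled Julia set of the bounded sequence of quadratic polynomials $f_w,f_{p(w)},f_{p^2(w)},\dots$. For the point $w$ constructed in Section \ref{sec4}, we have $\partial E\subset\partial K_w$. So every component of $\inte E$ is a Fatou component of this sequence. In particular, every Jordan domain is similar to such a Fatou component.
\end{example}

\end{document}
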